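\documentclass[11pt,a4paper]{amsart}

\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\usepackage{cite}
\usepackage{enumitem}
\usepackage{geometry}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}

\title[]{Primitive and Maximal Periods in Parallel Chip-Firing Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the parallel chip-firing game on a connected graph with $n$ vertices, all vertices that can fire do so at once. Bitar conjectured that the eventual period $N$ is at most $n$, but Kiwi, Ndoundam, Tchuente, and Goles showed that no polynomial bounds it. Let $T$ be the denominator of the firing rate, which is the least period compatible with that rate. We prove that $T\le n$ and that every configuration is linearly equivalent to one of period exactly $T$. Thus Bitar's conjecture is true up to linear equivalence. We then show that the largest period is $2^{\Theta(n)}$: every period is $O(1.466^n)$, and every multiple of $3$ up to $2^{n/3-o(n)}$ occurs. For prime factors we find the exact exponent: the largest prime that divides a period is $2^{n/3+o(n)}$. The bound on $T$ and an exponential bound on $N$ extend to strongly connected digraphs, with $n$ replaced by the period of the fixed-priority game of Huang and Tian. Finally, on graphs $T$ is computable in polynomial time, whereas deciding whether $N=T$ is PSPACE-complete.
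\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The long-term behavior of a nonterminating chip-firing game depends on the schedule by which vertices are fired. All deterministic schedules share one algebraic constraint: the firings in a period must restore every chip count, so they form an integer vector in the kernel of the Laplacian \cite{BjornerLovasz}. This constraint singles out a smallest conceivable period, and the true period is a multiple of it. Two questions follow: how large can the smallest period be, and how large can the multiple be?

Huang and Tian~\cite{HuangTian} recently proved that the multiple is always one for two greedy schedules, the hunger game of Li and Propp~\cite{LiPropp} and fixed-priority chip-firing. They contrast this rigidity with an older greedy schedule, the \emph{parallel chip-firing game} of Bitar and Goles~\cite{BitarGoles}. In each round of this game, every vertex holding at least as many chips as its degree sends one chip to each neighbor. We study both questions for the parallel game.

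In 1989 Bitar conjectured that, on a connected graph with $n$ vertices, the period is at most $n$. This is known for trees \cite{BitarGoles}, cycles \cite{DallAsta}, complete graphs \cite{Levine}, and complete bipartite graphs \cite{Jiang}. It is false in general: Kiwi, Ndoundam, Tchuente, and Goles~\cite{Kiwi} obtained periods $e^{\Omega(\sqrt{n\log n})}$ as least common multiples of short ones. Goles and Margenstern~\cite{GolesMargenstern} later simulated register machines by the game and deduced that periods can be exponentially long. Subsequent work has described the possible firing words of a vertex \cite{JiangScullyZhang}, the dependence of the firing rate on the number of chips \cite{Levine,KissLevineTothmeresz}, and the range of chip counts that forces period two \cite{WangLannan}. For general graphs we know of no recorded upper bound on the period other than a count of configurations, which is $n^{n+o(n)}$ for dense graphs.

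On a periodic orbit of least period $N$, all vertices of a graph fire the same number $K$ of times. The ratio $\alpha=K/N$ is the \emph{activity}. We call its denominator $T$, in lowest terms, the \emph{primitive period}. It is the least positive integer for which $T\alpha$ is integral, and $N=qT$ for a positive integer $q$.

Our first result identifies the part of Bitar's conjecture that is true. We prove that $T\le n$, and that every configuration is linearly equivalent to one whose least period is exactly $T$ (Theorem~\ref{thm:primitive}). It follows that the activities on graphs with at most $n$ vertices are precisely the Farey fractions of order $n$, and that Bitar's bound holds for every period that is a prime number (Corollary~\ref{cor:farey}). On a strongly connected digraph the bound becomes $T\le\ell_D$, where $\ell_D$ is the period of the fixed-priority game in \cite[Theorem~4.1]{HuangTian}.

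Our main result concerns the multiple $q$. Let $P(n)$ be the largest least period on a connected simple graph with at most $n$ vertices. We prove that
\begin{equation}
 2^{n/3-o(n)}\le P(n)\le 3\psi^n+2,
 \label{eq:main}
\end{equation}
where $\psi=1.4655\ldots$ is the real root of $\psi^3=\psi^2+1$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}). Hence $\log P(n)$ has order $n$. We do not determine the exponential rate of $P(n)$ itself, but we do determine it for prime factors: the largest prime dividing a period is $2^{n/3+o(n)}$ (Corollary~\ref{cor:summary}). The two periods also differ computationally. On graphs $T$ can be found in polynomial time, while deciding whether $N=T$ is PSPACE-complete (Theorem~\ref{thm:complexity}).

The upper bounds rest on one invariant. Along a periodic orbit, the largest number of times that a vertex fires during $r$ consecutive rounds does not depend on when those rounds begin. This comes from the monotonicity of firing counts, which is also basic to \cite{Levine,KissLevineTothmeresz}. The bound $T\le n$ is an analogue of the bound on denominators of values in mean-payoff games \cite{ZwickPaterson}. For the exponential bounds we adapt the antichain method of Lemmens and Scheutzow~\cite{LemmensScheutzow}, who showed that periods of order-preserving sup-norm nonexpansive maps of $\R^n$ are at most $\binom{n}{\lfloor n/2\rfloor}$. After an extension argument, their theorem already gives that bound for the parallel game, although we have not seen this consequence noted. We go below it by using the integrality of firing counts, a theorem of Jiang, Scully, and Zhang~\cite{JiangScullyZhang}, and Bollob\'as's set-pair inequality.

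For the lower bound we show that the game simulates any cyclic three-layer monotone threshold network on the network's own underlying graph, with no extra vertices. Computing with traveling firings is the idea of \cite{GolesMargenstern}, and using three phases to give symmetric couplings a direction goes back to parametron logic \cite{Goto}. We then build a counter that uses $3+o(1)$ vertices per bit.

Section~\ref{sec:primitive} fixes notation and proves Theorem~\ref{thm:primitive}. Section~\ref{sec:upper} contains the upper bounds, and Section~\ref{sec:lower} the construction. Section~\ref{sec:complexity} treats complexity and closes with open problems.

\section{The Parallel Game and the Primitive Period}
\label{sec:primitive}

We follow the notation of \cite[Section~4]{HuangTian}. Let $D$ be a finite strongly connected directed multigraph on a vertex set $V$ of size $n\ge2$, possibly with loops. Write $a_{vw}$ for the number of edges from $v$ to $w$ and $d^+(v)$ for the outdegree of $v$. The firing matrix $\Delta=\Delta_D$ has entries $\Delta_{vw}=a_{vw}$ for $v\ne w$ and $\Delta_{vv}=a_{vv}-d^+(v)$. Vectors are rows, $e_v$ is a unit vector, $\one$ is the all-ones vector, and inequalities between vectors hold coordinatewise.

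The integral left kernel of $\Delta$ is $\Z\rho$ for a unique positive integer vector $\rho$ \cite{BjornerLovasz}. Put $\ell_D=\sum_v\rho_v$. If $D$ is Eulerian, then $\rho=\one$ and $\ell_D=n$. By a \emph{graph} we mean a finite connected simple undirected graph with at least two vertices. We regard it as an Eulerian digraph with two opposite arcs for each edge, and write $d(v)$ for the degree.

A \emph{configuration} is a vector $c\in\Z_{\ge0}^V$. Two configurations are \emph{linearly equivalent} if their difference lies in $\Z^V\Delta$. One round of the parallel game is the map
\[
 \Pi(c)=c+\sum_{v:\ c_v\ge d^+(v)}e_v\Delta .
\]
It preserves nonnegativity and the number of chips, so every orbit is eventually periodic. A configuration on a periodic orbit is \emph{recurrent}. If that orbit has least period $N$, then its firing vector over one period is $K\rho$ for an integer $K\ge0$. The \emph{activity} is $\alpha=K/N\in[0,1]$, and the \emph{primitive period} $T$ is the denominator of $\alpha$. Thus $T$ divides $N$. We attach to an arbitrary configuration the numbers $N$, $\alpha$, and $T$ of the periodic orbit that it enters.

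\begin{theorem}
\label{thm:primitive}
Let $c$ be a configuration on $D$ with activity $\alpha$ and primitive period $T$.
\begin{enumerate}
\item We have $T\le\ell_D$. In particular, $T\le n$ if $D$ is Eulerian.
\item Some recurrent configuration linearly equivalent to $c$ has activity $\alpha$ and least period $T$.
\end{enumerate}
\end{theorem}

\subsection{The lead function}

We work with firing counts instead of configurations. For a configuration $c$, define $f:\Z^V\to\Z^V$ by
\[
 f(u)_v=\begin{cases}
 u_v+1,&\text{if }(c+u\Delta)_v\ge d^+(v),\\
 u_v,&\text{otherwise.}
 \end{cases}
\]
If $c+u\Delta\ge0$, then $\Pi(c+u\Delta)=c+f(u)\Delta$. In particular, $f^t(\mathbf 0)$ is the firing vector of the first $t$ rounds. Since $\Delta$ is nonnegative off the diagonal,
\begin{equation}
 u\le u'\ \text{ and }\ u_v=u'_v
 \quad\Longrightarrow\quad (u\Delta)_v\le(u'\Delta)_v .
 \label{eq:comparison}
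\end{equation}

\begin{lemma}
\label{lem:monotone}
We have $f(u+\rho)=f(u)+\rho$, and $u\le u'$ implies $f(u)\le f(u')$.
\end{lemma}

\begin{proof}
The identity follows from $\rho\Delta=0$. Let $u\le u'$. If $u_v<u'_v$, then $f(u)_v\le u_v+1\le u'_v\le f(u')_v$. If $u_v=u'_v$, then \eqref{eq:comparison} gives $f(u)_v\le f(u')_v$.
\end{proof}

The next definition isolates the properties of a periodic orbit that we need.

\begin{definition}
\label{def:rigid}
A sequence $(x^t)_{t\in\Z}$ in $\Z^\ell$ is \emph{rigid} if the following conditions hold.
\begin{enumerate}
\item $x^{t+1}-x^t\in\{0,1\}^\ell$ for every $t$.
\item There are integers $N\ge1$ and $K$ with $x^{t+N}=x^t+K\one$ for every $t$.
\item For each $r\in\Z$, the number $M(r)=\max_i(x^{t+r}_i-x^t_i)$ does not depend on $t$.
\end{enumerate}
The least $N$ in \textup{(ii)} is the \emph{period} of the sequence, and $\alpha=K/N$ is its \emph{rate}.
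\end{definition}

\begin{lemma}
\label{lem:rigid}
A recurrent configuration with least period $N$ and activity $\alpha$ determines a rigid sequence in $\Z^{\ell_D}$ with period $N$ and rate $\alpha$. If $D$ is Eulerian, then $x^t$ is the firing vector of the first $t$ rounds for every $t\ge0$.
\end{lemma}

\begin{proof}
Put $u^t=f^t(\mathbf 0)$ for $t\ge0$. Since $u^N=K\rho$, Lemma~\ref{lem:monotone} gives $u^{t+N}=u^t+K\rho$. Use this identity to define $u^t$ for $t<0$. Then $f(u^t)=u^{t+1}$ for all $t\in\Z$. For $v\in V$ and $0\le j<\rho_v$, set
\[
 x^t_{(v,j)}=\left\lfloor\frac{u^t_v+j}{\rho_v}\right\rfloor .
\]
These coordinates are nondecreasing functions of $u^t_v$, and their sum over $j$ is $u^t_v$. Hence, for all integers $s,t,m$,
\[
 x^s\le x^t+m\one\quad\Longleftrightarrow\quad u^s\le u^t+m\rho ,
\]
and the same holds with equalities. Conditions (i) and (ii) follow. The configuration repeats after $r$ rounds exactly when $u^{t+r}-u^t\in\Z\rho$, so the period is $N$.

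Fix $r$ and put $m_t=\max_i(x^{t+r}_i-x^t_i)$. Then $m_t$ is the least integer $m$ with $u^{t+r}\le u^t+m\rho$. Applying $f$ to this inequality shows that $m_{t+1}\le m_t$. Since $m_{t+N}=m_t$, the sequence $(m_t)$ is constant. This proves (iii).
\end{proof}

For a rigid sequence, put $y^t=x^t-\alpha t\one$ and define the \emph{lead function}
\begin{equation}
 \delta(r)=M(r)-\alpha r=\max_i\,(y^{t+r}_i-y^t_i).
 \label{eq:lead}
\end{equation}
The second expression is valid for every $t$. Both $y^t$ and $\delta(r)$ are $N$-periodic.

\begin{lemma}
\label{lem:lead}
For all integers $r$ and $r'$, the following statements hold.
\begin{enumerate}
\item $\delta(r+r')\le\delta(r)+\delta(r')$ and $M(r+r')\le M(r)+M(r')$.
\item $\delta(r)=0$ if $N$ divides $r$, and $\delta(r)>0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), split the increment from time $t$ to time $t+r+r'$ at time $t+r$. The first assertion of (ii) is clear. Suppose that $\delta(r)\le0$. Then the vectors $y^{t+r}-y^t$ are nonpositive, and their sum over $0\le t<N$ is zero. Thus they all vanish, and $x^{t+r}=x^t+\alpha r\one$ for every $t$. The shifts $r$ with this property form the subgroup $N\Z$.
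\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primitive}]
Playing the game preserves linear equivalence, so we may assume that $c$ is recurrent. Take $u^t$ and $x^t$ from the proof of Lemma~\ref{lem:rigid}.

Choose $R$ maximizing $\delta$. For each $t$, equation~\eqref{eq:lead} gives a coordinate $i=i(t)$ with $y^{t+R}_i-y^t_i=\delta(R)$. For every $s$ we have $y^{t+R}_i-y^s_i\le\delta(t+R-s)\le\delta(R)$. Hence $y^t_i=\min_sy^s_i$. If $i(t)=i(t')=i$, it follows that $y^t_i=y^{t'}_i$. Then $\alpha(t-t')=x^t_i-x^{t'}_i$ is an integer, so $T$ divides $t-t'$. The coordinates $i(0),\ldots,i(T-1)$ are therefore distinct. This proves (i).

Put $k=\alpha T$ and $g(u)=f^T(u)-k\rho$. The map $g$ is monotone and commutes with adding $\rho$. It cyclically permutes the finite set $U=\{u^{jT}-jk\rho:j\in\Z\}$. Let $z$ be the coordinatewise maximum of $U$. Monotonicity gives $g(z)\ge z$, so the iterates $g^j(z)$ are nondecreasing. Choose $m$ with $z\le u^0+m\rho$. Then $g^j(z)\le g^j(u^0)+m\rho\le z+m\rho$ for every $j\ge0$. The iterates therefore reach a fixed point $z^*$, which satisfies $f^T(z^*)=z^*+k\rho$.

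For each $v$, choose $u\in U$ with $u_v=z_v$. By \eqref{eq:comparison}, we have $(c+z\Delta)_v\ge(c+u\Delta)_v\ge0$. Thus $c+z\Delta$ is a configuration, and playing the game from it leads to $c^*=c+z^*\Delta$. The configuration $c^*$ returns after $T$ rounds with firing vector $k\rho$. Its activity is $\alpha$, so its least period both divides $T$ and is a multiple of $T$. This proves (ii).
\end{proof}

A rigid sequence of rate $0$ or $1$ has constant increments, and hence period $1$. Therefore
\begin{equation}
 N>1\quad\Longrightarrow\quad 0<\alpha<1\ \text{ and }\ T>1 .
 \label{eq:nontrivial}
\end{equation}

\begin{corollary}
\label{cor:farey}
Let $n\ge2$, and consider games on graphs with at most $n$ vertices.
\begin{enumerate}
\item The activities that occur are exactly the fractions in $[0,1]$ with denominator at most $n$.
\item Every least period $N>1$ has a divisor between $2$ and $n$. In particular, a prime least period is at most $n$.
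\end{enumerate}
\end{corollary}

\begin{proof}
Part (ii) and the bound in (i) follow from Theorem~\ref{thm:primitive} and \eqref{eq:nontrivial}. It remains to realize each fraction $k/b$. A single edge realizes $0$, $1/2$, and $1$. For $b\ge3$ we use the familiar traveling waves on the cycle $\Z/b\Z$; see \cite{DallAsta}. If $k\le b/2$, choose a set $F$ of $k$ pairwise nonadjacent vertices. Put two chips on $F$, none on $F-1$, and one on every other vertex. One round replaces $F$ by $F+1$, so this configuration $c$ has activity $k/b$. The configuration $3\one-c$ fires the complementary set in every round and has activity $1-k/b$.
\end{proof}

\section{Exponential Upper Bounds}
\label{sec:upper}

For $w\ge2$, let $\lambda_w$ be the root greater than one of $\lambda^w=\lambda^{w-1}+1$. Thus $\lambda_2$ is the golden ratio and $\lambda_3=\psi$.

\begin{theorem}
\label{thm:upper}
Every periodic orbit of $\Pi$ has least period $N\le2\lambda_2^{\ell_D}+1$. On a graph with $n$ vertices, $N\le3\psi^n+2$.
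\end{theorem}

On an Eulerian multigraph the first bound depends only on the number of vertices, however large the edge multiplicities are. On general digraphs, long periods were studied in \cite{Prisner,JiLiWang}. For prime factors there is a stronger bound, whose exponent is shown to be sharp in Section~\ref{sec:lower}.

\begin{theorem}
\label{thm:prime}
Consider a periodic orbit on a graph with $n$ vertices, and put $m=\lfloor n/3\rfloor$. Every prime divisor of $N/T$ is at most $\binom{m}{\lfloor m/2\rfloor}$.
\end{theorem}

We use three known results. The first is the theorem of Jiang, Scully, and Zhang~\cite{JiangScullyZhang}: along a periodic orbit on a graph, no vertex both fires in two consecutive rounds and waits in two consecutive rounds. The second is Sperner's theorem~\cite{Sperner}: an antichain of subsets of an $m$-element set has at most $\binom{m}{\lfloor m/2\rfloor}$ members. The third is Bollob\'as's inequality~\cite{Bollobas}: if finite sets $A_j,B_j$ satisfy $A_j\cap B_k=\varnothing$ exactly when $j=k$, then
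\begin{equation}
 \sum_j\binom{|A_j|+|B_j|}{|A_j|}^{-1}\le1 .
 \label{eq:bollobas}
\end{equation}

Call a rigid sequence \emph{$w$-sparse} if
\begin{equation}
 M(j)=1\quad\text{and}\quad M(-j)=0\qquad\text{for }1\le j<w .
 \label{eq:sparse}
\end{equation}
None of these $j$ is divisible by $N$, because $M(r)+M(-r)=0$ whenever $N$ divides $r$.

\begin{lemma}
\label{lem:sparse}
Let $(x^t)$ be the rigid sequence of a periodic orbit of least period $N$.
\begin{enumerate}
\item If $N>1$, then $(x^t)$ is $2$-sparse.
\item If $D$ is a graph and $N>2$, then one of $(x^t)$ and $(t\one-x^t)$ is a $3$-sparse rigid sequence. It has period $N$, and its rate has denominator $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $N>1$, then $0<\alpha<1$ by \eqref{eq:nontrivial}. Both increments $0$ and $1$ occur, so $M(1)=1$ and $M(-1)=0$. This proves (i).

In (ii), the increments of a coordinate form the firing word of a vertex. The sequence $(t\one-x^t)$ is rigid, with $M(r)$ replaced by $r+M(-r)$. It has period $N$, rate $1-\alpha$, and complementary words. If $\alpha=1/2$, a periodic word containing one of $00$ and $11$ contains both. By the theorem of Jiang, Scully, and Zhang, every word then alternates, and $N=2$. We may therefore choose the one of the two sequences whose rate is less than $1/2$. Each of its words contains $00$, and hence does not contain $11$. Thus $M(-2)=0$ and $M(2)=1$ for this sequence.
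\end{proof}

\subsection{Extremal coordinates}

Fix a $w$-sparse rigid sequence in $\Z^\ell$. For $t\in\Z$, let
\[
 E_t=\{i:\ y^t_i-y^{t-j}_i<\delta(j)\text{ for every $j$ not divisible by $N$}\}.
\]
Thus a coordinate belongs to $E_t$ if it is never the one attaining the maximum in \eqref{eq:lead} over a nontrivial shift that ends at time $t$. These sets correspond to the coding used in \cite{LemmensScheutzow}. The next lemma shows that they satisfy more than the antichain condition.

\begin{lemma}
\label{lem:extremal}
For every $t\in\Z$, the following statements hold.
\begin{enumerate}
\item The sets $E_t,E_{t+1},\ldots,E_{t+w-1}$ are pairwise disjoint.
\item If $I$ is a set of $w$ consecutive integers, none divisible by $N$, then $E_t\not\subseteq\bigcup_{r\in I}E_{t+r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality defining $E_t$ can be written as $x^t_i-x^{t-j}_i<M(j)$. Suppose that $i\in E_s\cap E_{s+j}$ with $1\le j<w$. Using the shift $-j$ at time $s$ and the shift $j$ at time $s+j$, we obtain from \eqref{eq:sparse} that
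\[
 0<x^{s+j}_i-x^s_i<1 .
\]
This is impossible for an integer, which proves (i).

The function $M$ is nondecreasing, and it varies by at most $M(w-1)=1$ on $I$. Let $r^*$ be the least element of $I$ at which $M$ attains its maximum over $I$. For $r\in I$, the difference $M(r^*)-M(r)$ is $1$ if $r<r^*$ and $0$ otherwise. By \eqref{eq:sparse}, it equals $M(r^*-r)$ in both cases. Hence
\begin{equation}
 \delta(r^*)=\delta(r)+\delta(r^*-r)\qquad\text{for every }r\in I .
 \label{eq:window}
\end{equation}

Among the integers $R$ satisfying
\begin{equation}
 \delta(R)=\delta(r^*)+\delta(R-r^*),
 \label{eq:extension}
\end{equation}
which include $r^*$, choose one with $\delta(R)$ largest. Then choose a coordinate $i$ with $y^{t+R}_i-y^t_i=\delta(R)$.

We claim that $i\in E_t$. Otherwise $y^t_i-y^{t-j}_i=\delta(j)$ for some $j$ not divisible by $N$. Adding the two increments and using Lemma~\ref{lem:lead}(i), we get
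\begin{align*}
 \delta(R+j)\ge\delta(R)+\delta(j)
 &=\delta(r^*)+\delta(R-r^*)+\delta(j)\\
 &\ge\delta(r^*)+\delta(R+j-r^*)\ge\delta(R+j).
\end{align*}
Equality holds throughout. Thus $R+j$ satisfies \eqref{eq:extension}, and $\delta(R+j)>\delta(R)$ by Lemma~\ref{lem:lead}(ii). This contradicts the choice of $R$ and proves the claim.

Now let $r\in I$. By \eqref{eq:window}, \eqref{eq:extension}, and subadditivity, $\delta(R)\ge\delta(r)+\delta(R-r)$. The increments $y^{t+r}_i-y^t_i$ and $y^{t+R}_i-y^{t+r}_i$ are at most $\delta(r)$ and $\delta(R-r)$, respectively, and their sum is $\delta(R)$. So the first increment equals $\delta(r)$. Since $N$ does not divide $r$, we have $i\notin E_{t+r}$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemmas~\ref{lem:rigid} and~\ref{lem:sparse}, it suffices to show that a $w$-sparse rigid sequence in $\Z^\ell$ satisfies $\lfloor N/w\rfloor\le\lambda_w^\ell$.

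For $0\le j<\lfloor N/w\rfloor$, consider the $w$ sets $E_{jw},\ldots,E_{jw+w-1}$. Let $A_j$ be a smallest one, and let $B_j$ be the complement of their union. Then $A_j\cap B_j=\varnothing$, while Lemma~\ref{lem:extremal}(ii) gives $A_j\cap B_k\ne\varnothing$ for $j\ne k$. Put $s=|A_j|$. Lemma~\ref{lem:extremal}(i) gives $|B_j|\le\ell-ws$. Since $\lambda_w^{-w}+\lambda_w^{-1}=1$, the binomial theorem yields
\[
 \binom{|A_j|+|B_j|}{|A_j|}\le\binom{s+(\ell-ws)}{s}
 \le(\lambda_w^{w})^{s}\,\lambda_w^{\ell-ws}=\lambda_w^\ell .
\]
The required bound now follows from \eqref{eq:bollobas}.
\end{proof}

\subsection{Subgroups of prime order}

The sets $E_t$ move with $t$, and this is why the preceding proof needs the set-pair inequality. Along a subgroup of prime order, the relevant sets can be confined to a fixed third of the coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Let $p$ be a prime dividing $N/T$. Then $N>2$ by \eqref{eq:nontrivial}, so Lemma~\ref{lem:sparse} provides a $3$-sparse rigid sequence in $\Z^n$. We read the arguments of $y$ and $\delta$ modulo $N$. Let $H$ be the subgroup of order $p$ in $\Z/N\Z$. Its generator $N/p$ is a multiple of $T$. For $r\in\Z$, put
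\[
 \mu(r)=\max_{h\in H}\delta(r+h),\qquad
 X(r)=\{h\in H:\delta(r+h)=\mu(r)\}.
\]
By Lemma~\ref{lem:lead}(ii), $X(0)\ne H$. Among all $r$ with $X(r)\ne H$, choose $R$ maximizing $\mu(R)$. We claim that
\begin{equation}
 \mu(R+j)<\mu(R)+\delta(j)\qquad\text{whenever $N$ does not divide $j$.}
 \label{eq:strict}
\end{equation}
The weak inequality follows from subadditivity. If equality held, every $h\in X(R+j)$ would satisfy $\mu(R)+\delta(j)=\delta(R+j+h)\le\delta(R+h)+\delta(j)$. Then $X(R+j)\subseteq X(R)\ne H$ and $\mu(R+j)>\mu(R)$, contrary to the choice of $R$. This proves \eqref{eq:strict}.

Define
\[
 \underline y^t_i=\min_{h\in H}y^{t+h}_i,\qquad
 \overline y^t_i=\max_{h\in H}y^{t+h}_i .
\]
Then $\overline y^{t+r}_i-\underline y^t_i\le\mu(r)$ for all $t$, $r$, and $i$. Let $S_t$ be the set of coordinates $i$ with $\overline y^{t+R}_i-\underline y^t_i=\mu(R)$. For $i\in S_t$ and $j$ not divisible by $N$, equation~\eqref{eq:strict} gives
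\begin{equation}
 \underline y^t_i-\underline y^{t-j}_i
 =\bigl(\overline y^{t+R}_i-\underline y^{t-j}_i\bigr)-\mu(R)
 \le\mu(R+j)-\mu(R)<\delta(j).
 \label{eq:lower-envelope}
\end{equation}
Since the elements of $H$ are represented by multiples of $T$, the number $z^t_i=\underline y^t_i+\alpha t$ is an integer. In terms of these numbers, \eqref{eq:lower-envelope} reads $z^t_i-z^{t-j}_i<M(j)$. If $i\in S_t\cap S_{t+j}$ with $j\in\{1,2\}$, then \eqref{eq:sparse} gives $0<z^{t+j}_i-z^t_i<1$, which is impossible. Thus $S_0$, $S_1$, and $S_2$ are pairwise disjoint. Fix $t\in\{0,1,2\}$ with $|S_t|\le m$.

For $h\in H$, let $C_h=\{i\in S_t:y^{t+h}_i=\underline y^t_i\}$. We show that $C_h\not\subseteq C_{h'}$ whenever $h\ne h'$. The set $X(R)$ is a nonempty proper subset of a group of prime order, so there is $k\in X(R)$ with $k+h-h'\notin X(R)$. By \eqref{eq:lead}, some coordinate $i$ satisfies
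\[
 y^{t+h+R+k}_i-y^{t+h}_i=\delta(R+k)=\mu(R).
\]
Since $\overline y^{t+R}_i-\underline y^t_i\le\mu(R)$, this forces $i\in S_t$ and $y^{t+h}_i=\underline y^t_i$. Hence $i\in C_h$. On the other hand,
\[
 y^{t+h+R+k}_i-y^{t+h'}_i\le\delta(R+k+h-h')<\mu(R),
\]
so $y^{t+h'}_i>y^{t+h}_i$ and $i\notin C_{h'}$. The $p$ sets $C_h$ therefore form an antichain of subsets of $S_t$, and Sperner's theorem completes the proof.
\end{proof}

\section{Threshold Networks and Long Periods}
\label{sec:lower}

The following theorem shows that, at activity $1/3$, any multiple can be realized on logarithmically many vertices.

\begin{theorem}
\label{thm:lower}
For every integer $q\ge3$, there is a graph carrying a periodic orbit with activity $1/3$ and least period $3q$. As $q\to\infty$, the graph can be chosen with at most $(3+o(1))\log_2q$ vertices.
\end{theorem}

\subsection{Three-layer networks}

Let $G$ be a graph whose vertex set is partitioned into independent sets $V_0,V_1,V_2$, with indices read modulo $3$. For $v\in V_i$, let $\In(v)$ and $\Out(v)$ be its sets of neighbors in $V_{i-1}$ and $V_{i+1}$. We call the elements of $\In(v)$ the \emph{inputs} of $v$. Note that $d(v)=|\In(v)|+|\Out(v)|$. A \emph{network} consists of such a graph together with integer thresholds satisfying
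\begin{equation}
 1\le\theta_v\le|\In(v)| .
 \label{eq:threshold}
\end{equation}
For $\xi\in\{0,1\}^{V_i}$ and $S\subseteq V_i$, write $\xi(S)=\sum_{v\in S}\xi_v$. The \emph{successor} $\xi'\in\{0,1\}^{V_{i+1}}$ has $\xi'_v=1$ exactly when $\xi(\In(v))\ge\theta_v$. Taking three successors defines the \emph{network map} $\Psi$ of $\{0,1\}^{V_0}$.

To $\xi\in\{0,1\}^{V_i}$ we associate the vector
\begin{equation}
 c[\xi]_v=\begin{cases}
 d(v)-\theta_v+\xi(\In(v)),&\text{if }v\in V_{i+1},\\
 d(v)-\theta_v+|\In(v)|-d(v)\xi_v,&\text{if }v\in V_i,\\
 |\In(v)|-\theta_v+\xi(\Out(v)),&\text{if }v\in V_{i-1}.
 \end{cases}
 \label{eq:encoding}
\end{equation}
It is a configuration by \eqref{eq:threshold}, and its values on $V_i$ determine $\xi$. In the resulting game each vertex fires once per cycle of three rounds, early for the value $1$ and one round later for the value $0$.

\begin{lemma}
\label{lem:simulation}
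For every network, the following statements hold.
\begin{enumerate}
\item $\Pi(c[\xi])=c[\xi']$ for every $i$ and every $\xi\in\{0,1\}^{V_i}$.
\item If $\xi\in\{0,1\}^{V_0}$ enters a cycle of $\Psi$ of length $q$, then $c[\xi]$ enters a periodic orbit with activity $1/3$ and least period $3q$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:threshold} and \eqref{eq:encoding}, a vertex $v\in V_{i+1}$ fires exactly when $\xi'_v=1$, and a vertex $v\in V_i$ fires exactly when $\xi_v=0$. A vertex $v\in V_{i-1}$ holds at most $d(v)-1$ chips and does not fire. We compute the next configuration layer by layer.

A vertex $v\in V_{i+1}$ loses $d(v)\xi'_v$ chips and receives $|\In(v)|-\xi(\In(v))$ chips from $V_i$. It ends with $d(v)-\theta_v+|\In(v)|-d(v)\xi'_v$ chips.

A vertex $v\in V_i$ loses $d(v)(1-\xi_v)$ chips and receives $\xi'(\Out(v))$ chips from $V_{i+1}$. It ends with $|\In(v)|-\theta_v+\xi'(\Out(v))$ chips.

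A vertex $v\in V_{i-1}=V_{i+2}$ receives $|\Out(v)|-\xi(\Out(v))$ chips from $V_i$ and $\xi'(\In(v))$ chips from $V_{i+1}$. It ends with $d(v)-\theta_v+\xi'(\In(v))$ chips.

These three values are those of $c[\xi']$, which proves (i).

A vertex $v\in V_{i+1}$ fires $\xi'_v$ times in the current round, $1-\xi'_v$ times in the next, and not at all in the third. So the activity is $1/3$, and the least period is divisible by $3$. Since $\Pi^3(c[\xi])=c[\Psi(\xi)]$ and $\xi\mapsto c[\xi]$ is injective on $\{0,1\}^{V_0}$, part (ii) follows.
\end{proof}

\subsection{A counter of prescribed length}

We next describe a queue machine with a cycle of any prescribed length in a wide range. Fix integers $s\ge2$ and $L\ge2$. The \emph{symbols} are the digits $0,\ldots,s-1$ and two markers $\sharp$ and $\flat$. A \emph{state} $(z_1,\ldots,z_L;\gamma)$ consists of $L$ symbols and a control $\gamma\in\{0,1,*\}$. A step replaces it by $(z_2,\ldots,z_L,z';\gamma')$. The \emph{default rules} for the output $(z',\gamma')$ are the following.
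\begin{enumerate}[label=\textup{(\alph*)}]
\item If $z_1=\flat$, or if $z_1=\sharp$ and $\gamma\ne*$, the output is $(\sharp,1)$.
\item If $z_1$ is a digit and $\gamma\ne*$, then $z'$ is a digit and $z_1+\gamma=z'+s\gamma'$.
\item If $z_1\ne\flat$ and $\gamma=*$, the output is $(0,*)$.
\end{enumerate}
For a state $\zeta$, the \emph{machine with reset at $\zeta$} outputs $(\flat,*)$ in state $\zeta$ and follows the default rules in every other state.

\begin{lemma}
\label{lem:counter}
If $L+1\le q\le Ls^{L-1}$, then there is a state $\zeta$ such that the machine with reset at $\zeta$ has a cycle of length $q$.
\end{lemma}

\begin{proof}
Let $\zeta_0=(\sharp,0,\ldots,0;0)$, and let $\zeta_1,\zeta_2,\ldots$ be its iterates under the default rules. Rules (a) and (b) add one to a number in base $s$ during each rotation of the queue, with $\gamma$ as the carry. Hence, for $0\le k<s^{L-1}$, the state $\zeta_{kL}$ consists of $\sharp$, the $L-1$ digits of $k$ from least significant to most significant, and the control $0$.

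The states $\zeta_j$ with $0\le j\le L(s^{L-1}-1)$ are distinct. Indeed, if two were equal, the position of $\sharp$ would show that their indices are congruent modulo $L$. Advancing both to the next multiple of $L$ would then give equal digit strings for two different values of $k$.

Put $J=q-L$ and $\zeta=\zeta_J$. Starting at $\zeta_1$, the machine with reset at $\zeta$ visits $\zeta_1,\ldots,\zeta_J$ and then appends $\flat$. Under rule (c), it passes through $L$ states with control $*$, distinguished by the position of $\flat$. The last of them is $(\flat,0,\ldots,0;*)$, and rule (a) sends it to $(0,\ldots,0,\sharp;1)=\zeta_1$. The cycle has length $J+L=q$.
\end{proof}

Threshold networks cannot negate. We avoid negation by encoding all states with the same number of ones, at a cost that is negligible for long blocks.

\begin{lemma}
\label{lem:realization}
Let $B\ge4$ and $s=\binom{B}{\lfloor B/2\rfloor}-2$. For each state $\zeta$, there is a network with at most $3LB+6\cdot2^B+8$ vertices and an injective encoding of the states in $\{0,1\}^{V_0}$ under which $\Psi$ performs one step of the machine with reset at $\zeta$.
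\end{lemma}

\begin{proof}
Identify the $s+2$ symbols with the subsets of $\{1,\ldots,B\}$ of size $\lfloor B/2\rfloor$. Let $V_0$ consist of the pairs $(j,\beta)$ with $1\le j\le L$ and $1\le\beta\le B$, together with the three controls. Encode $(z_1,\ldots,z_L;\gamma)$ by the indicator of the set
\[
 \{(j,\beta):\beta\in z_j\}\cup\{\gamma\}.
\]
All these sets have the same size, so none contains another. Let $Z$ be the set encoding $\zeta$. A \emph{copy} of a vertex will mean a vertex of the next layer having it as its only input, with threshold one.

The layer $V_1$ contains a copy of each vertex of $V_0$ and two \emph{test vertices}. The first test vertex has inputs $Z$ and threshold $|Z|$. The second has inputs $V_0\setminus Z$ and threshold one. On an encoded state, the first takes the value $1$ exactly when the state is $\zeta$, and the second exactly when it is not.

The layer $V_2$ contains a copy of the copy of $(j,\beta)$ for each $j\ge2$ and each $\beta$. It also contains a \emph{gate} for each triple $(z,\gamma,\tau)$, where $z$ is a symbol, $\gamma$ is a control, and $\tau$ is a test vertex. The inputs of this gate are $\tau$, the copy of $\gamma$, and the copies of $(1,\beta)$ for $\beta\in z$. Its threshold is its number of inputs. On an encoded state exactly one gate takes the value $1$, and its triple determines the output of the machine. Label each gate by this output: $(\flat,*)$ if $\tau$ is the first test vertex, and the default output for $(z,\gamma)$ otherwise.

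Every vertex of $V_0$ has threshold one. For $j<L$, the only input of $(j,\beta)$ is the vertex of $V_2$ that carries $(j+1,\beta)$. The inputs of $(L,\beta)$ are the gates whose output symbol contains $\beta$. The inputs of a control $\gamma$ are the gates whose output control is $\gamma$. Every symbol and every control occurs in some output, so \eqref{eq:threshold} holds. By construction, $\Psi$ performs one step of the machine.

The underlying graph is simple, and its layers are independent sets. Each vertex of $V_0$ is adjacent to a test vertex, and every other vertex is joined to $V_0$ through its inputs. The two test vertices are joined through gates with a common control. Thus the graph is connected. Its layers have $LB+3$, $LB+5$, and $(L-1)B+6(s+2)$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $B=\max\{4,\lfloor\frac12\log_2\log_2q\rfloor\}$, and take $s$ from Lemma~\ref{lem:realization}. Let $L\ge2$ be least such that $q\le Ls^{L-1}$. If $L=2$, then $q\ge L+1$ by assumption. If $L>2$, then $q>(L-1)s^{L-2}\ge L+1$. Lemmas~\ref{lem:counter}, \ref{lem:realization}, and~\ref{lem:simulation} therefore give a periodic orbit with activity $1/3$ and least period $3q$.

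In both cases $L\le2+\log_2q/\log_2s$. As $q\to\infty$, we have $B\to\infty$, $\log_2s=B-O(\log B)$, and $2^B=O(\sqrt{\log q})$. The number of vertices is thus at most $(3+o(1))\log_2q$.
\end{proof}

\begin{corollary}
\label{cor:summary}
For games on graphs with at most $n$ vertices, the following statements hold as $n\to\infty$.
\begin{enumerate}
\item Every multiple of $3$ up to $2^{n/3-o(n)}$ is a least period, and every least period is at most $3\psi^n+2$.
\item The largest prime that divides a least period is $2^{n/3+o(n)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Cycles realize the periods $3$ and $6$, so (i) follows from Theorems~\ref{thm:lower} and~\ref{thm:upper}. A prime divisor of $N$ divides $T$ or $N/T$. By Theorems~\ref{thm:primitive} and~\ref{thm:prime}, it is at most $\max\{n,2^{n/3}\}$. Conversely, Bertrand's postulate and (i) give a prime $q\ge2^{n/3-o(n)}$ such that $3q$ is a least period.
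\end{proof}

\section{Computing the Two Periods}
\label{sec:complexity}

Theorem~\ref{thm:primitive} allows the activity to be recognized long before an orbit closes up. Lemma~\ref{lem:simulation}, in the spirit of the universality theorem of \cite{GolesMargenstern}, shows that the least period is much harder to find. The input below is a graph and a configuration written in binary.

\begin{theorem}
\label{thm:complexity}
For the parallel game on graphs, the following statements hold.
\begin{enumerate}
\item The activity $\alpha$ and the primitive period $T$ can be computed in polynomial time.
\item Deciding whether $N=T$ is PSPACE-complete. It remains so for graphs of bounded degree and configurations of activity $1/3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $|c|$ for the number of chips. A vertex $v$ holding fewer than $2d(v)$ chips still holds fewer than $2d(v)$ after the next round. If $\alpha<1$, then every vertex waits at some time, and hence $|c|<\sum_v2d(v)<2n^2$. So $|c|\ge2n^2$ implies $\alpha=1$, and we may assume that $|c|<2n^2$.

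Let $u=f^t(\mathbf 0)$ with $t\ge1$. The net number of chips that have left a set $S=\{v:u_v\ge h\}$ is the sum of the positive numbers $u_v-u_w$ over the edges $vw$ with $v\in S$ and $w\notin S$. This sum is at most $|c|$. Adjacent coordinates of $u$ therefore differ by at most $|c|$, and $\max u-\min u\le n|c|$. Lemma~\ref{lem:monotone} gives
\[
 j(\min u)\one\le f^{jt}(\mathbf 0)\le j(\max u)\one\qquad\text{for every }j\ge1,
\]
so $\min u\le\alpha t\le\max u$. For $t=2n^3|c|+1$, it follows that $|u_v/t-\alpha|<1/(2n^2)$ for every $v$. Distinct fractions with denominator at most $n$ differ by at least $1/n^2$. By Theorem~\ref{thm:primitive}, $\alpha$ is the one nearest to $u_v/t$. This proves (i).

After $(|c|+1)^n$ rounds the configuration is recurrent, and $T$ further rounds decide whether $N=T$. This computation uses polynomial space.

For hardness, fix a one-tape deterministic Turing machine that decides a PSPACE-complete language in polynomial space. Modify it so that it stays in one configuration forever after accepting, and alternates between two configurations forever after rejecting. Run it on a cyclic tape of sufficient polynomial length. The \emph{content} of a cell is its tape symbol, together with the machine state if the head is there. Contents form a fixed finite set $A$. The next content of cell $i$ is a function of the contents of cells $i-1$, $i$, and $i+1$; we extend this function arbitrarily to all of $A^3$.

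Let each of $V_0$ and $V_2$ have a vertex $(i,a)$ for every cell $i$ and every $a\in A$. A machine configuration is encoded in $V_0$ by marking the content of each cell. For each cell $i$ and each $(a,a',a'')\in A^3$, the layer $V_1$ has a vertex with inputs $(i-1,a)$, $(i,a')$, and $(i+1,a'')$, and threshold three. For each $i$ it also has an extra vertex with inputs $(i,a)$ for all $a\in A$ and threshold two, which takes the value $0$ on every encoded configuration.

The vertex $(i,a)$ of $V_2$ has threshold one. Its inputs are the extra vertex of cell $i$ and the vertices of those triples at cell $i$ that produce $a$. Each vertex of $V_0$ is a copy of the corresponding vertex of $V_2$. This network is connected, has bounded degree, and can be built in polynomial time. Its map $\Psi$ performs one step of the Turing machine. By Lemma~\ref{lem:simulation}, the associated game has $T=3$, and it has $N=3$ if the machine accepts and $N=6$ if it rejects. This proves (ii).
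\end{proof}

The bounds in \eqref{eq:main} place $n^{-1}\log_2P(n)$ asymptotically between $1/3$ and $0.552$. Corollary~\ref{cor:summary}(ii) shows that the lower value is the correct one when the multiple $N/T$ is prime. The main remaining problem is to decide whether several prime factors can share vertices efficiently enough to exceed it, or whether $P(n)=2^{n/3+o(n)}$. The same question can be asked for Eulerian digraphs, where Theorem~\ref{thm:upper} gives the golden ratio as an upper bound for the base.

\subsection*{Acknowledgements and the use of AI}
The questions studied here were prompted by the comparison of schedules at the end of \cite[Section~4]{HuangTian}. This paper was written by an AI model. Its proofs have not been refereed or checked by computer.

\end{document}
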